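\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\title{The Stability Region of Slotted ALOHA with Three Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the arrival rates that slotted ALOHA with buffered users can sustain under a suitable choice of transmission probabilities. It has long been conjectured that, up to its boundary, this region is the capacity region of the collision channel without feedback, whatever the arrival distribution. This is known for two users, and for more users under special correlated arrival distributions.

We prove the conjecture for three users and every arrival process that is i.i.d.\ over time, with arbitrary batch sizes and arbitrary dependence between the users. We then disprove its two broader forms. With three independent sources, one of them periodic, ALOHA can be stable strictly outside the capacity region. On a standard multipacket reception channel, it can be stable strictly outside the saturated throughput region even with independent Bernoulli arrivals, contrary to a conjecture of Luo and Ephremides.
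\end{abstract}

\section{Introduction}

\emph{Slotted ALOHA} \cite{Abr,Rob} is the simplest way to share a channel without coordination. Each of $N$ users keeps a queue of packets. In every slot, user $i$ transmits with a fixed probability $p_i$ if her queue is not empty. A lone transmission succeeds. If several users transmit, all their packets stay in the queues. The basic question is which vectors $\lambda=(\lambda_1,\dots,\lambda_N)$ of arrival rates can be sustained by some choice of $p$.

If the queues were never empty, the users would transmit independently, and the available rates would form the set
\begin{equation}\label{eq:C}
\cC_N=\Big\{\lambda\ge0:\ \text{for some } x\in[0,1]^N,\ \lambda_i\le x_i\prod_{j\ne i}(1-x_j)\text{ for all } i\Big\}.
\end{equation}
Massey and Mathys \cite{MM} showed that $\cC_N$ is also the Shannon capacity region of the collision channel without feedback. ALOHA sustains every interior point of $\cC_N$. The converse is harder. A user with an empty queue is silent, and the times at which the queues are empty depend on each other through the collisions. This dependence might let the users avoid each other better than independent coins do.

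For two users it gives no such gain \cite{TM,RE}. The conjecture that the stability region and the capacity region agree for any number of users goes back to Rao and Ephremides \cite{RE}; see also the survey \cite{EH}. Anantharam \cite{Ana} proved it for one family of correlated arrival distributions, and asked whether the result depends on this choice. Luo and Ephremides \cite{LE06} conjectured that it does not, and that the analogous statement holds on all \emph{standard} multipacket reception channels. To our knowledge, the question has been open even for three users with independent Bernoulli arrivals.

\subsection{Our Results}

In Section~\ref{sec:three} we answer Anantharam's question for three users. If the arrival vectors are i.i.d.\ over time and ALOHA is stable for some $p$, then $\lambda\in\cC_3$. Nothing is assumed about the law of the arrival vector beyond a finite mean.

We use a device that also appears in the best-response lemma of Christodoulou, Gairing, Nikoletseas, Raptopoulos and Spirakis \cite{CGNRS} for acknowledgment-based protocols. A user keeps tossing her coins even when she has nothing to send, so her coin sequence is independent of everybody else's. We use this to run systems with different sets of permanently busy users on the same coins. In queueing theory, such comparisons are known as the method of dominant systems \cite{RE,Szp}. They reduce the problem to two interacting queues and a third user who transmits obliviously.

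The new step is the analysis of these two queues in Section~\ref{sec:two}, which avoids computing their stationary law. We write the balance equations for the joint \emph{tail} probabilities, in a summed form on the two axes, and obtain a linear system with nonnegative coefficients. Two suitably chosen independent queues give a subsolution of this system. A maximum principle then shows that the real users transmit at least as often as the independent ones.

In Section~\ref{sec:counter} we show that neither the assumption on the arrivals nor the assumption on the channel can be dropped. For two users the equality of the regions holds for all stationary ergodic arrivals. For three users we show that it fails when one of three independent sources is periodic. We also give a standard multipacket reception channel on which it fails with independent Bernoulli arrivals. This disproves the conjecture of \cite{LE06}.

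We do not settle the collision channel with $N\ge4$ users and i.i.d.\ arrivals. With three interacting queues, we do not know how to remove the negative coefficients from the tail equations on the two-dimensional faces.

Two routine estimates are proved in the Appendix.

\subsection{Related Work}

The study of buffered ALOHA began with Tsybakov and Mikhailov \cite{TM}. Szpankowski \cite{Szp} characterised stability for a fixed $p$ in terms of the stationary laws of smaller systems in which some users are saturated. The reduction in Section~\ref{sec:three} is a version of his argument. Those stationary laws are in general not explicit, so the characterisation does not by itself identify the union over $p$. Explicit sufficient conditions for stability or instability are given in \cite{RE,LE99,KM}. Bordenave, McDonald and Prouti\`ere \cite{BMP} proved that treating the queues as independent becomes exact as $N$ grows. The independent queues in our comparison come from the same approximation, and we show that its error has a definite sign. The geometry of $\cC_N$, including the polynomial test used in Section~\ref{sec:counter}, is studied in \cite{XWW}.

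The closest work is \cite{Ana}, together with its extension to multipacket reception in \cite{LE06}. In \cite{Ana} the total number of arrivals in a slot is geometric, and each arrival is assigned to a user independently. The proof uses positive correlation properties that are established for this arrival model. Our proof does not rely on them. Describing tail probabilities by an absorbed process is a classical idea \cite{Sie}; we also need the summed equations on the axes and the explicit subsolution.

In the queue-free model every packet is a separate user, and the picture is different. Goldberg and Lapinskas \cite{GL} showed that there every backoff protocol is unstable at every positive arrival rate.

\section{Model}

\noindent\textbf{Arrivals and coins.} In slot $t\in\mathbb Z$, user $i$ receives $A_i(t)$ packets. The sequence of vectors $A(t)$ is stationary and ergodic, with finite mean $\lambda$. We call the arrivals \emph{memoryless} if these vectors are i.i.d. The coordinates of one vector may be dependent. In every slot, whether or not she has a packet, user $i$ tosses a coin $\xi_i(t)\in\{0,1\}$ with mean $p_i$. The coins are independent of each other and of the arrivals. Arrivals and coins together form the \emph{input}, which is ergodic. We write $q_i=1-p_i$ and $a^+=\max\{a,0\}$.

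\medskip
\noindent\textbf{Queues.} Let $Y_i(t)$ be the length of queue $i$ before the arrivals of slot $t$, and let $X_i(t)=Y_i(t)+A_i(t)$. Transmissions and departures are given by
\[
T_i(t)=\xi_i(t)\mathbf 1\{X_i(t)>0\},\qquad D_i(t)=T_i(t)\prod_{j\ne i}(1-T_j(t)),
\]
and $Y_i(t+1)=X_i(t)-D_i(t)$. Thus each queue follows the recursion
\begin{equation}\label{eq:lindley}
y(t+1)=\big(y(t)+a(t)-\sigma(t)\big)^+
\end{equation}
with $a=A_i$ and with \emph{service} $\sigma=\xi_i\prod_{j\ne i}(1-T_j)$.

\medskip
\noindent\textbf{Stability.} The system is \emph{stable} if, for every finite initial state $Y(0)$, the family $(Y(t))_{t\ge0}$ is tight. When $Y$ is an irreducible Markov chain, this is positive recurrence. We use the following classical result.

\begin{lemma}[Loynes \cite{Loy}]\label{lem:loynes}
Let $(a(t),\sigma(t))$ be a stationary ergodic sequence of pairs of nonnegative integers with $\E a<\E\sigma<\infty$. Then $y^*(t)=\sup_{k\ge0}\sum_{j=1}^k(a(t-j)-\sigma(t-j))$ is a finite stationary solution of \eqref{eq:lindley}. Almost surely, every solution started at any time from any finite value eventually coincides with $y^*$.
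\end{lemma}

\noindent\textbf{Saturated users.} A user is \emph{saturated} if her queue is infinite, so that $T_i=\xi_i$. On common coins the dynamics is \emph{monotone}: $X(t)\le X'(t)$ implies $Y(t+1)\le Y'(t+1)$. This is clear in a coordinate with $X_i<X_i'$. If $X_i=X_i'$, then $T_i=T_i'$ and $T_j\le T_j'$ for all $j$, so $D_i\ge D_i'$. Hence saturating a user can only lengthen the other queues, and deleting arrivals preserves stability.

\medskip
\noindent\textbf{Stationary regimes.} Fix a set of saturated users. A \emph{stationary regime} is a solution for all $t\in\mathbb Z$ in which the other queues are finite and $Y(t)$ is a fixed function of the input in slots $t-1,t-2,\dots$. Such a regime is ergodic, and $\Pr(D_i=1)=\lambda_i$ for each unsaturated user. To construct one, start the unsaturated queues empty at time $-k$. By monotonicity, $Y(t)$ is nondecreasing in $k$. If the limit is finite, it is a stationary regime.

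\section{Two queues and a saturated user}\label{sec:two}

In this section user 3 is saturated, and we compare users 1 and 2 with two independent queues. We first record a balance identity. Consider a finite stationary queue in which the arrivals $A$ of a slot are independent of $Y$. For $k\ge1$, stationarity gives
\[
\Pr(X=k,\,D=1)=\Pr(X\ge k)-\Pr(Y\ge k)=\Pr(Y<k\le Y+A).
\]
Summing over $k>m$ and writing $k=Y+j+1$, we get for every $m\ge0$
\begin{equation}\label{eq:flow}
\Pr(X\ge m+1,\,D=1)=\sum_{j\ge0}\Pr(A>j)\Pr(Y\ge m-j).
\end{equation}

The next lemma collects what we need about a queue with independent service. Its proof is in Appendix~\ref{app:single}.

\begin{lemma}\label{lem:single}
Consider the stationary solution of \eqref{eq:lindley} with bounded i.i.d.\ arrivals $A$ of mean $\lambda>0$ and independent i.i.d.\ Bernoulli service of mean $s\in(\lambda,1)$. Let $h(m)=\Pr(Y\ge m)$ and $g(m)=\Pr(X\ge m)=\E\,h((m-A)^+)$. Then:
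\begin{description}
\item[(a)] $h(m)=(1-s)g(m)+s\,g(m+1)$ for $m\ge1$.
\item[(b)] $s\,g(m+1)=\sum_{j\ge0}\Pr(A>j)\,h((m-j)^+)$ for $m\ge0$. In particular, $g(1)=\lambda/s$.
\item[(c)] $(1-g(1))\,g(m)\ge(1-\lambda)\,(g(m)-g(m+1))$ for $m\ge1$.
\item[(d)] If $h^*$ is the function $h$ for the same arrivals and a service mean $s^*\in(\lambda,s)$, then $h^*>0$ and $g(m)/h^*(m)\to0$ as $m\to\infty$.
\end{description}
\end{lemma}

\begin{theorem}\label{thm:compare}
Let the arrivals be memoryless and bounded, with $\lambda_1,\lambda_2>0$. Let $p_1,p_2,p_3>0$, let user 3 be saturated, and put $r=q_3$. Suppose that
\begin{equation}\label{eq:cond}
\lambda_1<r\,p_1q_2\qquad\text{and}\qquad\lambda_2<p_2\Big(r-\frac{\lambda_1}{q_2}\Big).
\end{equation}
Then there are $x_1\in(0,p_1)$ and $x_2\in(0,p_2)$ with
\begin{equation}\label{eq:x}
\lambda_1=r\,x_1(1-x_2),\qquad\lambda_2=r\,x_2(1-x_1),
\end{equation}
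and there is a stationary regime in which $\Pr(T_1=T_2=0)\le(1-x_1)(1-x_2)$.
\end{theorem}

\begin{proof}
Note that $0<r<1$ and $q_2>0$. Let $\mu_1=rp_1q_2$ and $\mu_2=rp_2q_1$. These are the departure probabilities when both queues are nonempty.

We first construct the regime. If user 2 is also saturated, queue 1 has independent service of mean $\mu_1>\lambda_1$. In its stationary solution, user 1 transmits with probability $\lambda_1/(rq_2)$. The service left to user 2 is then stationary and ergodic with mean $p_2(r-\lambda_1/q_2)>\lambda_2$. When only user 3 is saturated and queues 1 and 2 start empty, both receive at least these services. They are therefore bounded by the corresponding solutions from Lemma~\ref{lem:loynes}, and a stationary regime exists.

The function $y\mapsto y(r-\lambda_1/(1-y))$ vanishes at $0$ and exceeds $\lambda_2$ at $p_2$. So it equals $\lambda_2$ at some $x_2\in(0,p_2)$. Then $x_1=\lambda_1/(r(1-x_2))$ is smaller than $\lambda_1/(rq_2)<p_1$, and \eqref{eq:x} holds.

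For a bounded function $f$ on $\{0,1,2,\dots\}^2$, let
\[
\cA f(m,n)=\E f\big((m-A_1)^+,(n-A_2)^+\big).
\]
Define $\cM f$ at all points other than the origin by setting, for $m,n\ge1$,
\begin{align*}
\cM f(m,n)&=(1-\mu_1-\mu_2)\cA f(m,n)+\mu_1\cA f(m+1,n)+\mu_2\cA f(m,n+1),\\
\cM f(m,0)&=(1-rp_1)\cA f(m,0)+rp_1p_2\,\cA f(m,1)+\sum_{j\ge0}\Pr(A_1>j)f((m-j)^+,0),\\
\cM f(0,n)&=(1-rp_2)\cA f(0,n)+rp_1p_2\,\cA f(1,n)+\sum_{j\ge0}\Pr(A_2>j)f(0,(n-j)^+).
\end{align*}
All coefficients are nonnegative, and the first coefficient in each line is at least $1-r>0$. Relations involving $\cM$ are always meant to hold off the origin.

\begin{claim}\label{cl:solution}
The function $H(m,n)=\Pr(Y_1\ge m,\,Y_2\ge n)$ satisfies $\cM H=H$.
\end{claim}

Since the arrivals are memoryless, $G=\cA H$ is the tail function of $(X_1,X_2)$. Let $m,n\ge1$. The queues can end a slot with lengths at least $(m,n)$ only if both were nonempty. In that case a packet leaves queue $i$ with probability $\mu_i$, and at most one packet leaves. This gives $H(m,n)=\cM H(m,n)$. On the first axis,
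\[
H(m,0)=\Pr(X_1\ge m,\,D_1=0)+\Pr(X_1\ge m+1,\,D_1=1).
\]
A nonempty queue 1 has a departure with probability $rp_1(1-p_2\mathbf 1\{X_2>0\})$. So the first term equals $(1-rp_1)G(m,0)+rp_1p_2G(m,1)$. The second term is given by \eqref{eq:flow}. The other axis is symmetric, and the claim follows.

\medskip
Now let $s_1=rp_1(1-x_2)$ and $s_2=rp_2(1-x_1)$. By \eqref{eq:x}, $\lambda_i/s_i=x_i/p_i<1$. Let $h_i,g_i$ be the functions of Lemma~\ref{lem:single} for arrivals $A_i$ and service mean $s_i$, so that $p_ig_i(1)=x_i$. Define $f(m,0)=h_1(m)$ and $f(0,n)=h_2(n)$ for $m,n\ge0$. For $m,n\ge1$, define
\begin{equation}\label{eq:f}
f(m,n)=(1-\mu_1-\mu_2)g_1(m)g_2(n)+\mu_1g_1(m+1)g_2(n)+\mu_2g_1(m)g_2(n+1).
\end{equation}

\begin{claim}\label{cl:sub}
We have $\cA f(m,n)\ge g_1(m)g_2(n)$ for all $m,n\ge0$, and $\cM f\ge f$.
\end{claim}

On the axes the first assertion holds with equality. Let $e(m,n)=f(m,n)-h_1(m)h_2(n)$, which vanishes on the axes. Fix $m,n\ge1$ and omit these arguments. Put
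\[
P_1=g_1(m)-g_1(m+1),\qquad P_2=g_2(n)-g_2(n+1),
\]
\[
\beta=r(1-x_1)(1-x_2),\qquad\gamma=1-\lambda_1-\lambda_2 .
\]
Then $s_1s_2=rp_1p_2\beta$. Also $\gamma\ge\beta>0$, because $\beta+\lambda_1+\lambda_2=r(1-x_1x_2)\le1$. By Lemma~\ref{lem:single}(a) we have $h_i=g_i-s_iP_i$, and therefore
\[
e(m,n)=(s_1-\mu_1)P_1g_2+(s_2-\mu_2)P_2g_1-s_1s_2P_1P_2 .
\]
Here $s_1-\mu_1=rp_1p_2(1-g_2(1))$. By Lemma~\ref{lem:single}(c), the first term is at least $rp_1p_2(1-\lambda_2)P_1P_2$. Likewise the second is at least $rp_1p_2(1-\lambda_1)P_1P_2$. Hence
\[
e(m,n)\ge rp_1p_2(1+\gamma-\beta)P_1P_2\ge rp_1p_2P_1P_2 .
\]
In particular $e\ge0$ everywhere. Since $\Pr(A_1=A_2=0)\ge\gamma\ge\beta$, we get
\begin{equation}\label{eq:surplus}
\cA e(m,n)\ge\beta\,e(m,n)\ge s_1s_2P_1P_2 .
\end{equation}
Next, the random variables $\Delta_1=h_1((m-A_1)^+)-h_1(m)$ and $\Delta_2=h_2((n-A_2)^+)-h_2(n)$ are nonnegative, and $\E\Delta_i=g_i-h_i=s_iP_i$. Whatever their joint law, $\E[\Delta_1\Delta_2]\ge0$, so
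\[
\E\big[(h_1+\Delta_1)(h_2+\Delta_2)\big]\ge g_1g_2-s_1s_2P_1P_2 .
\]
Adding \eqref{eq:surplus} proves the first assertion.

For $m,n\ge1$, the inequality $\cM f(m,n)\ge f(m,n)$ now follows from \eqref{eq:f}. On the first axis, Lemma~\ref{lem:single}(a,b) and $p_2g_2(1)=x_2$ give
\[
\cM f(m,0)\ge(1-rp_1+rp_1x_2)g_1(m)+s_1g_1(m+1)=h_1(m).
\]
The other axis is symmetric. This proves the claim.

\medskip
To compare $f$ with $H$ we need a barrier at infinity. Let $h^*,g^*$ be the functions of Lemma~\ref{lem:single} for arrivals $A_1$ and service mean $\mu_1$, and let $\psi(m,n)=h^*(m)$.

\begin{claim}\label{cl:barrier}
We have $\cM\psi\le\psi$, and $f(m,n)/\psi(m,n)\to0$ as $m+n\to\infty$.
\end{claim}

Note that $\cA\psi(m,n)=g^*(m)$. For $m\ge1$ and $n\ge0$, Lemma~\ref{lem:single}(a,b) gives $\cM\psi(m,n)=(1-\mu_1)g^*(m)+\mu_1g^*(m+1)=\psi(m,n)$. For $n\ge1$, condition \eqref{eq:cond} gives
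\[
\cM\psi(0,n)=1-rp_2+rp_1p_2\frac{\lambda_1}{\mu_1}+\lambda_2=1-p_2\Big(r-\frac{\lambda_1}{q_2}\Big)+\lambda_2<1=\psi(0,n).
\]
Finally, $f(m,n)\le g_1(m)g_2(n)$. We have $g_2(n)\to0$, and $g_1(m)/h^*(m)\to0$ by Lemma~\ref{lem:single}(d), since $s_1>\mu_1$. This proves the claim.

\medskip
Fix $\varepsilon>0$ and let $F=H+\varepsilon\psi$. By Claims~\ref{cl:solution} and~\ref{cl:barrier}, $\cM F\le F$, and $f/F$ attains a maximum $R>0$. Among the maximisers, choose $u=(m,n)$ with $m+n$ smallest. Suppose that $u$ is not the origin. By Claim~\ref{cl:sub},
\[
RF(u)=f(u)\le\cM f(u)\le R\,\cM F(u)\le RF(u).
\]
So $f=RF$ at every point that has a positive coefficient in $\cM f(u)$. These points include $((m-a_1)^+,(n-a_2)^+)$ for every $(a_1,a_2)$ in the support of $(A_1,A_2)$. As $\lambda_1,\lambda_2>0$, one of them has a smaller coordinate sum than $u$, a contradiction. Thus $u$ is the origin and $R=1/(1+\varepsilon)$. Letting $\varepsilon\to0$, we obtain $f\le H$.

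It follows that $\Pr(T_2=1)=p_2\,\cA H(0,1)\ge p_2g_2(1)=x_2$. Moreover $r\Pr(T_1=1,\,T_2=0)=\Pr(D_1=1)=\lambda_1$. By \eqref{eq:x},
\[
\Pr(T_1=T_2=0)\le1-x_2-x_1(1-x_2)=(1-x_1)(1-x_2).\qedhere
\]
\end{proof}

\section{The stability region for three users}\label{sec:three}

In this section we deduce the conjecture for three users. The reduction rests on the fact that, on a common input, a user with a long queue behaves like a saturated one.

\begin{lemma}\label{lem:escape}
Let the system be stable, and let $U$ be a nonempty set of users. In any stationary regime with $U$ saturated, some $i\in U$ has $\Pr(D_i=1)\ge\lambda_i$.
\end{lemma}

\begin{proof}
Suppose not. By the ergodic theorem, for every $i\in U$ the sums $\sum_{t=0}^{k-1}(A_i(t)-D_i(t))$ tend to infinity almost surely. So there are an integer $M$ and a vector $y$ for which the following event has positive probability: all these sums exceed $-M$ for all $k\ge0$, and the queues outside $U$ have lengths $y$ at time $0$.

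Run the original system on the same input, starting with $M$ packets in each queue of $U$ and with $y$ elsewhere. On this event, by induction on time, the queues of $U$ never empty and the two systems make the same transmissions. The queues of $U$ then tend to infinity, which contradicts stability.
\end{proof}

\begin{theorem}\label{thm:main}
Consider three users with memoryless arrivals of mean $\lambda$. If ALOHA is stable for some $p$, then $\lambda\in\cC_3$. If $\lambda$ is in the interior of $\cC_3$, then ALOHA is stable for some $p$.
\end{theorem}

\begin{proof}
The second statement is classical. Choose $p$ with $\lambda_i<p_i\prod_{j\ne i}q_j$ for all $i$. The service of queue $i$ is at least $\xi_i\prod_{j\ne i}(1-\xi_j)$, so Lemma~\ref{lem:loynes} applies.

For the first statement, assume for now that all $\lambda_i>0$. Stability then forces all $p_i>0$. We may replace each $A_i$ by $\min\{A_i,K\}$. We may also \emph{thin} the arrivals by deleting each packet independently with a small probability. Both operations preserve stability and keep the arrivals memoryless, and they change $\lambda$ as little as we wish. Since $\cC_3$ is closed, it suffices to treat the modified rates, which we again call $\lambda$. In particular, we assume that the arrivals are bounded.

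First saturate all three users. By Lemma~\ref{lem:escape}, one of them, say user 1, has $\lambda_1\le p_1q_2q_3$. After thinning, this inequality is strict.

Next saturate users 2 and 3. By Lemma~\ref{lem:loynes} there is a stationary regime, and in it $\Pr(T_1=1)=\lambda_1/(q_2q_3)$. By Lemma~\ref{lem:escape}, one of the two saturated users, say user 2, has
\[
\lambda_2\le p_2q_3\Big(1-\frac{\lambda_1}{q_2q_3}\Big).
\]
After thinning once more, both inequalities of \eqref{eq:cond} hold.

Finally saturate user 3 alone, and take $x_1,x_2$ and the regime from Theorem~\ref{thm:compare}. By Lemma~\ref{lem:escape},
\[
\lambda_3\le p_3\Pr(T_1=T_2=0)\le p_3(1-x_1)(1-x_2).
\]
Together with \eqref{eq:x}, this shows that $x=(x_1,x_2,p_3)$ satisfies the inequalities in \eqref{eq:C}.

It remains to consider zero rates. A user of rate zero who starts empty never transmits, so she can be removed. If two users remain, the first two steps above, with $q_3$ replaced by $1$, give $\lambda_1<p_1q_2$ and $\lambda_2\le p_2(1-\lambda_1/q_2)$. Then $x=(\lambda_1/q_2,p_2,0)$ works. If one user remains, her rate is at most $1$ by Lemma~\ref{lem:escape}.
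\end{proof}

\section{Periodic traffic and multipacket reception}\label{sec:counter}

In this section we give two systems of three users that are stable at rates which saturated users cannot reach. The argument for two users at the end of the last proof needs only ergodic arrivals. The first example shows that this is not enough for three.

The idea is as follows. A periodic source leaves a quiet interval in every period. A light user receives occasional batches, each slightly smaller than what she can send in one quiet interval. A batch then keeps her busy for almost a full quiet interval, but on average for clearly less than a full period. So more than the usual share of her attempts falls in quiet slots.

\begin{theorem}\label{thm:periodic}
There are three independent, jointly stationary and ergodic sources, of which two are i.i.d.\ and one is periodic, such that $\lambda\notin\cC_3$ and ALOHA is stable.
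\end{theorem}

\begin{proof}
Let $\delta=2.3\cdot10^{-5}$ and $\nu=\frac14-\delta$, and take
\[
\lambda=(2.4\cdot10^{-5},\ \nu,\ \nu),\qquad p=\big(\tfrac1{100},\ 1,\ \tfrac12\big).
\]
Let $L$ be a large multiple of $10^6$. Divide time into \emph{frames} of $L$ slots, with a uniformly random offset. In each slot independently, user 1 receives a batch of $B=0.0024L$ packets with probability $0.01/L$. User 2 receives $\nu L$ packets in the first slot of every frame. User 3 has Bernoulli arrivals of mean $\nu$.

Suppose that some $x$ satisfies the inequalities in \eqref{eq:C}. Then $b=\prod_j(1-x_j)$ is positive and $b+\lambda_i\le b/(1-x_i)$, so $\prod_i(b+\lambda_i)\le b^2$. On the other hand, $(b+\nu)^2\ge4b\nu$ and $(b+\nu)^2-b\ge\nu-\frac14$. Hence
\[
(b+\lambda_1)(b+\nu)^2-b^2\ge b\,(4\nu\lambda_1-\delta)>0 .
\]
This contradiction shows that $\lambda\notin\cC_3$.

We turn to stability. Let $Y_2^*$ be the stationary solution of \eqref{eq:lindley} with arrivals $A_2$ and service $(1-\xi_1)(1-\xi_3)$, whose mean is $0.495>\nu$. Put $X_2^*=Y_2^*+A_2$ and
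\[
\sigma=\xi_1(1-\xi_3)\mathbf 1\{X_2^*=0\}.
\]
The following claim is proved in Appendix~\ref{app:periodic}.

\begin{claim}\label{cl:periodic}
For large $L$ we have $\E\sigma>\lambda_1$ and $\Pr(X_2^*=0)\ge0.48$. Moreover, the stationary solution $Y_1^*$ with arrivals $A_1$ and service $\sigma$ satisfies $\Pr(Y_1^*+A_1>0)\le0.009$.
\end{claim}

Saturate user 3. The service of queue 2 is always at least $(1-\xi_1)(1-\xi_3)$. Whenever $Y_2\le Y_2^*$, the service of queue 1 is at least $\sigma$. Starting from empty queues, we therefore obtain a stationary regime $Y^\circ\le(Y_1^*,Y_2^*)$. In this regime $\Pr(T_1^\circ=1)\le9\cdot10^{-5}$. Also $\Pr(T_1^\circ=0,\,T_2^\circ=1)=2\nu$, because user 2 has departure rate $\nu$. So the service $\sigma_3=\xi_3(1-T_1^\circ)(1-T_2^\circ)$ of user 3 satisfies
\[
\E\sigma_3\ge\tfrac12\big(1-9\cdot10^{-5}-2\nu\big)=\nu+10^{-6}>\lambda_3 .
\]

Keep user 3 saturated, and start queues 1 and 2 from any finite lengths. By Lemma~\ref{lem:loynes}, almost surely $Y_2\le Y_2^*$ from some time on, and then $Y_1\le Y_1^*$ from some later time on. The event $Y_1^*=Y_2^*=0$ has positive probability by Claim~\ref{cl:periodic}, so it occurs at arbitrarily late times. At such a time the process meets $Y^\circ$, and the two coincide afterwards.

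By monotonicity, queues 1 and 2 of the original system are eventually bounded by $Y^\circ$. The service of queue 3 is then at least $\sigma_3$, so by Lemma~\ref{lem:loynes} this queue is also eventually bounded by a finite stationary process. Tightness follows.
\end{proof}

A \emph{multipacket reception channel} specifies, for each set of transmitting users, the law of the subset that succeeds. It is \emph{standard} \cite{LE06} if additional transmitters never increase the probability that all members of a given set of transmitters succeed. Its \emph{throughput region} consists of the rate vectors that are dominated by the success rates of saturated users, for some transmission probabilities. For the collision channel this region is $\cC_N$. The conjecture of \cite{LE06} is that, on every standard channel, the throughput region is the closure of the stability region.

\begin{theorem}\label{thm:mpr}
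There is a standard channel with three users on which ALOHA, with independent Bernoulli arrivals, is stable at a rate vector outside the throughput region.
\end{theorem}

\begin{proof}
Let a transmission of user 1 or 2 succeed exactly when user 3 is silent. Let a transmission of user 3 succeed exactly when both others are silent. This channel is standard. Take $\lambda=(\frac16,\frac16,\frac9{40})$ and $p=(1,1,\frac12)$.

Suppose that saturated users transmit with probabilities $x$, and that users 1 and 2 succeed at rate at least $\frac16$. With $y=1-x_3$, we have $y\ge\frac16$ and $x_1,x_2\ge1/(6y)$. The success rate of user 3 is then at most
\[
(1-y)\Big(1-\frac1{6y}\Big)^2=\frac29-\frac{(2y-1)^2(9y-1)}{36y^2}\le\frac29<\frac9{40}.
\]
So $\lambda$ is outside the throughput region.

For $i=1,2$, let $Y_i^*$ be the stationary solution of \eqref{eq:lindley} with arrivals $A_i$ and service $1-\xi_3$, and let $X_i^*=Y_i^*+A_i$. Then $\Pr(X_i^*=0)=\frac23$. Given the whole sequence $\xi_3$, these two queues are independent and identically distributed. So both are empty in slot $0$ with probability $\E Z^2$, where $Z=\Pr(X_1^*(0)=0\mid\xi_3)$.

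If $\xi_3(-1)=1$, then $X_1^*(0)=X_1^*(-1)+A_1(0)$. Hence $\E[Z\mid\xi_3(-1)=1]=\frac23\cdot\frac56=\frac59$, and so $\E[Z\mid\xi_3(-1)=0]=\frac79$. By Jensen's inequality, $\E Z^2\ge\frac12(\frac{25}{81}+\frac{49}{81})=\frac{37}{81}$.

From any initial state, Lemma~\ref{lem:loynes} shows that eventually $X_i\le X_i^*$ for $i=1,2$. From then on the service of queue 3 is at least $\xi_3\mathbf 1\{X_1^*=X_2^*=0\}$, whose mean is at least $\frac{37}{162}>\frac9{40}$. Another application of Lemma~\ref{lem:loynes} gives stability.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:single}}\label{app:single}

Part (a) follows by conditioning on the service in one slot, and part (b) is \eqref{eq:flow}.

By Lemma~\ref{lem:loynes}, $Y$ is the supremum of a random walk $S_k$ with $S_0=0$ and with steps distributed as $A-\sigma$. Restarting the walk when it first reaches a level at least $m$ gives $h(m+1)\ge h(1)h(m)$ for $m\ge0$. Thus $h((k+1)^+)\ge h(1)h(k^+)$ for every integer $k$. Averaging over $k=m-A$, we get
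\[
g(m)-g(m+1)\le(1-h(1))\,g(m).
\]
Moreover, $1-g(1)=(1-h(1))\Pr(A=0)\ge(1-h(1))(1-\lambda)$. This proves (c).

For (d) we use the usual exponential martingale. Let $A\le K$. The function $z\mapsto\E[z^A](1-s+s/z)$ is strictly convex in $\ln z$. At $z=1$ it equals $1$ and has negative derivative, and it tends to infinity with $z$. So it equals $1$ at a unique $z(s)>1$. For fixed $z>1$ it is strictly decreasing in $s$, so $z(s)$ is strictly increasing.

Stop the martingale $z(s)^{S_k}$ when the walk first reaches a level at least $m$. The stopped martingale is bounded, the overshoot is at most $K$, and $S_k\to-\infty$ if the walk is never stopped. Hence $z(s)^{-m-K}\le h(m)\le z(s)^{-m}$. In particular $h^*>0$, and
\[
\frac{g(m)}{h^*(m)}\le z(s)^{K-m}\,z(s^*)^{m+K}\longrightarrow0.\tag*{$\square$}
\]

\section{Proof of Claim \ref{cl:periodic}}\label{app:periodic}

All limits are taken as $L\to\infty$. Call the last $0.49L$ slots of a frame \emph{quiet}, and call the frame \emph{clean} if $X_2^*=0$ in all of them. If a frame is not clean, then $Y_2^*>0$ at its first quiet slot. By the formula in Lemma~\ref{lem:loynes}, for some $j\ge0$ the preceding $(j+0.51)L$ slots then offer queue 2 fewer than $(j+1)L/4$ services. The number of these services is binomial with mean $0.495(j+0.51)L\ge0.252(j+1)L$. By Hoeffding's inequality, a given frame fails to be clean with probability at most
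\[
\sum_{j\ge0}\exp\big(-2(0.002)^2(j+1)L\big)=o(1).
\]
In particular, $\Pr(X_2^*=0)\ge0.49-o(1)$.

Let $\phi$ be the number of slots that precede slot $0$ in its frame, so that $\phi$ is uniform on $\{0,\dots,L-1\}$. Put $\ell=\min\{\phi+0.49L,\,L\}$. Then
\[
\E\ell/L\to1-(0.51)^2/2<0.87 .
\]
The window $[-\ell,-1]$ contains exactly $0.49L$ quiet slots and meets at most two frames. The same is true of every window of $L$ slots. Given $\phi$, the number of quiet slots with $\xi_1=1$ and $\xi_3=0$ in such a window is binomial with mean $0.00245L$. If the frames are clean, each of these slots has $\sigma=1$. Call a window \emph{poor} if it has fewer than $0.00244L$ slots with $\sigma=1$. Each of the windows above is poor with probability $o(1)$. This gives $\E\sigma\ge0.00244-o(1)>\lambda_1$.

For $j\ge1$, let $I_j$ indicate that $[-jL,-(j-1)L-1]$ is poor. The sequence $(I_j)$ is stationary, so the maximal ergodic inequality gives
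\[
\Pr\Big(\sup_{k\ge1}\frac1k\sum_{j=1}^kI_j>\frac1{100}\Big)\le100\,\E I_1=o(1).
\]
Since $0.99\cdot0.00244L>B$, both of the following hold with probability $1-o(1)$:
\begin{description}
\item[(i)] the window $[-\ell,-1]$ has at least $B$ slots with $\sigma=1$;
\item[(ii)] for every $k\ge1$, the window $[-kL,-1]$ has at least $kB$ slots with $\sigma=1$.
\end{description}

Suppose that they hold and that $Y_1^*(0)>0$. By Lemma~\ref{lem:loynes}, some window $[-w,-1]$ contains $k\ge1$ batches and fewer than $kB$ services. If $k=1$, then $w<\ell$ by (i). If $k\ge2$, then $w<kL$ by (ii). The batches are independent of $\phi$. Allowing also for a batch in slot $0$, a union bound gives
\[
\Pr\big(Y_1^*(0)+A_1(0)>0\big)\le\frac{0.01}{L}(1+\E\ell)+\sum_{k\ge2}\frac{(0.01k)^k}{k!}+o(1).
\]
The first term is at most $0.0087$ for large $L$. The sum is at most $0.0002+\sum_{k\ge3}(0.01\mathrm e)^k<0.00023$. So the total is below $0.009$ for large $L$. \qed

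\end{document}
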